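\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,bm,hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Comp}{\operatorname{Comp}}
\newcommand{\hComp}{\widehat{\operatorname{Comp}}}
\newcommand{\hL}{\widehat{\Lambda}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bfc}{\bm{c}}
\newcommand{\bfd}{\bm{d}}
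\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\subset}{\subseteq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Generic cones and cancellation]{Generic cones and cancellation for
irreducible components of Lusztig's nilpotent varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aizenbud and Lapid proved that a generic extension of generic nilpotent modules over a
preprojective algebra is generic. We prove this for cones of morphisms between arbitrary
generic complexes, and obtain a binary operation on the extended crystal of Kashiwara and Park.
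In particular, the kernel and the cokernel of a generic homomorphism are independent generic modules.
As an application, every irreducible component that strongly commutes with itself is cancellative.
This was known for rigid components.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The aim of this paper is to extend the generic extension theorem of Aizenbud and Lapid
from modules to complexes, and to apply the result to a cancellation problem that they left open.
Let $Q$ be a finite quiver without loops and $\Pi$ its preprojective algebra.
The irreducible components of the varieties of nilpotent $\Pi$-modules form a set $\Comp$,
which is a model for the crystal $B(\infty)$ \cite{KS}.
The theorem in question \cite[Theorem 3.1]{AL} says that for $C_1,C_2\in\Comp$,
the extensions of a general $x_1\in C_1$ by a general $x_2\in C_2$ sweep out a dense subset of a third
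component $C_1*C_2$. Special cases go back to Lusztig \cite{Lus}, Crawley-Boevey--Schr\"oer \cite{CBS}
and Baumann--Kamnitzer--Tingley \cite{BKT}.
Kleinau has since carried the theorem over to symmetrizable Cartan matrices \cite{Kle}.
For the relation with socles of parabolic induction see \cite{LM, LM26, Dro}.

An extension is the cone of a morphism $x_1[-1]\to x_2$.
Our main result (Theorem \ref{thm: main}) is that \emph{the cone of a generic morphism between
any two generic complexes is generic}. The complexes are the objects of a $2$-Calabi--Yau category
attached to $Q$. We show that they are parameterized by equidimensional constructible sets, whose
components are labelled by the set $\hComp$ of finitely supported sequences $(C^k)_{k\in\Z}$ in $\Comp$.
Thus we get a binary operation on $\hComp$. The theorem of Aizenbud--Lapid is the case of
two sequences concentrated in degree $0$.

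The next case is already a new statement about modules (Corollary \ref{cor: kercoker}).
For any $C,C'\in\Comp$, as $f$ runs over the general homomorphisms from a general $x\in C$ to a general $y\in C'$,
the pairs $(\Ker f,\Coker f)$ sweep out a dense subset of a product of two components.
When $f$ is onto and $y$ is rigid, or in the dual situation, this is \cite[Proposition 5.1]{AL}.
For Jacobi-finite quivers with potential, Fei proved that generic cones are generic provided that,
after a sequence of mutations and translations, the morphism becomes zero, injective or surjective \cite{Fei}.
In our setting no hypothesis of either kind is needed.

On $\hComp$, multiplication by an element is a bijection if and only if that element is rigid.
Multiplication by the shifted simple modules gives the operators of the extended crystal,
which Kashiwara and Park introduced in order to parameterize simple modules over quantum affine algebras \cite{KP}.

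Our second result concerns the original operation on $\Comp$.
Rigid components are cancellative, and the question for the other components is raised in \cite[\S5]{AL}.
The cancellation theorem of \cite{Kle} also assumes rigidity.
Following Lapid--Shusterman \cite{LS}, call $C$ \emph{pseudorigid} if it strongly commutes with itself, that is,
if $\Ext^1_\Pi(x,y)=0$ for a general pair $(x,y)\in C\times C$.
We prove that \emph{every pseudorigid component is cancellative on both sides} (Theorem \ref{thm: cancel}).
This covers Leclerc's non-rigid component in type $A_5$ \cite{Lec, GS}
and the infinite families of non-rigid components in \cite{LS}.
We do not settle the question for components that are not pseudorigid.

The paper is organized as follows.

In \S\ref{sec: complexes} we introduce the complexes and determine the irreducible components of their parameter spaces.
The only geometric input is Lusztig's dimension formula.

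The main theorem and its consequence for kernels and cokernels are proved in \S\ref{sec: cones}.

Rigid elements of $\hComp$ and the extended crystal are treated in \S\ref{sec: rigid}.

In \S\ref{sec: cancel} we prove the cancellation theorem. A failure of cancellation would produce
quiver Grassmannians with exponentially many components, whereas B\'ezout's theorem allows only polynomially many.

\section{Complexes and their nilpotent varieties} \label{sec: complexes}

We work over an algebraically closed field $K$ of any characteristic.
A property holds for a \emph{general} point of an irreducible variety if it holds on a nonempty open subset.

Write $Q=(I,\Omega)$ and let $H=\Omega\sqcup\Omega^\circ$ be the set of arrows $h:h'\to h''$ of the double quiver.
Put $\epsilon(h)=1$ for $h\in\Omega$ and $\epsilon(h)=-1$ otherwise.
For a finite-dimensional $I$-graded space $V$ let
\[
R(V)=\bigoplus_{h\in H}\Lin(V_{h'},V_{h''}),\qquad \mu(x)=\sum_{h\in H}\epsilon(h)x_hx_{h^\circ}\quad(x\in R(V)).
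\]
The $\Pi$-module structures on $V$ are the solutions of $\mu(x)=0$. The nilpotent ones form a closed
subvariety $\Lambda(V)$, on which $G_V=\prod_i\GL(V_i)$ acts. By \cite[\S12]{Lus},
\begin{equation} \label{eq: Lusztig}
\Lambda(V)\text{ is of pure dimension }\tfrac12\dim R(V).
\end{equation}
By a module we mean a finite-dimensional nilpotent $\Pi$-module.
We say that a module lies in a $G_V$-stable set if it is isomorphic to a point of that set.
The simple modules are denoted by $S(i)$, $i\in I$.

\subsection*{Complexes}
We use twisted complexes (cf.\ \cite{BK}) over a skew zigzag algebra (cf.\ \cite{HK}).
Let $A$ be the graded algebra whose basis consists of orthogonal idempotents $e_i$ of degree $0$ with sum $1$,
elements $\theta_h\in e_{h''}Ae_{h'}$ of degree $1$ and elements $\omega_i\in e_iAe_i$ of degree $2$
($i\in I$, $h\in H$). We set $\theta_h\theta_{h^\circ}=\epsilon(h)\omega_{h''}$, and all other products of basis
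elements of positive degree are zero. Let $\tau:A\to K$ be $1$ on each $\omega_i$ and $0$ on the rest of the basis.
The form $\tau(ab)$ is non-degenerate, and $\tau(ab)=(-1)^{|a||b|}\tau(ba)$.

For a finite-dimensional bigraded space $V=\bigoplus_{i\in I,k\in\Z}V_i^k$ consider the
graded projective right $A$-module $P(V)=\bigoplus_iV_i\otimes e_iA$.
Let $\cH^n(V,W)$ be the space of $A$-linear maps $P(V)\to P(W)$ of degree $n$. It is the degree $n$ part of
\[
\bigoplus_{i,j\in I}\Lin(V_i,W_j)\otimes e_jAe_i,
\]
and composition is given by $(f\otimes a)(g\otimes b)=(-1)^{|a||g|}fg\otimes ab$.
An element of $\cH^1(V,V)$ has the form
\[
\partial=\sum_id_i\otimes e_i+\sum_hx_h\otimes\theta_h+\sum_it_i\otimes\omega_i,
\]
where $d$, $x_h$ and $t$ have $\Z$-degrees $1$, $0$ and $-1$. The equation $\partial^2=0$ reads
\begin{equation} \label{eq: MC}
d^2=0,\qquad dx_h=x_hd\quad(h\in H),\qquad \mu(x)+dt+td=0.
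\end{equation}
In this case the $x_h$ make each $H^k(V,d)$ into a $\Pi$-module.

\begin{definition}
A \emph{complex} is a pair $X=(V,\partial)$ with $\partial^2=0$ such that all the $\Pi$-modules
$H^k(X)=H^k(V,d)$ are nilpotent. It is \emph{minimal} if $d=0$.
The set of complexes on $V$ is denoted by $\hL(V)\subset\cH^1(V,V)$.
\end{definition}

Thus a complex is a dg module over $A$. For complexes $X$ on $V$ and $Y$ on $W$, the space
$\cH^*(V,W)$ has the differential $f\mapsto\partial_Yf-(-1)^{|f|}f\partial_X$.
We denote its cocycles, coboundaries and cohomology by $Z^n(X,Y)$, $B^n(X,Y)$ and $\Ext^n(X,Y)$.
The shift $X[1]$ is given by $(-d,x,-t)$ on the space $V[1]$, where $V[1]^k=V^{k+1}$.
The \emph{cone} of $\xi\in Z^1(X_1,X_2)$, where $X_j=(V^{(j)},\partial_j)$, is
\[
X_\xi=\Bigl(V^{(1)}\oplus V^{(2)},\begin{pmatrix}\partial_1&0\\ \xi&\partial_2\end{pmatrix}\Bigr).
\]
Its cohomology is nilpotent by the long exact sequence.
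Hence the complexes form a triangulated subcategory $\cD$ of the homotopy category of dg $A$-modules.
Its triangles are, up to isomorphism, $X_2\to X_\xi\to X_1\to X_2[1]$. We write $\simeq$ for isomorphism in $\cD$.
The complexes concentrated in degree $0$ are the modules. For them the $X_\xi$ are the usual extensions,
$\Ext^0=\Hom_\Pi$ and $\Ext^1=\Ext^1_\Pi$.

Let $\Tr$ be the tensor product of the supertrace and $\tau$. It vanishes on supercommutators, and
$(f,g)\mapsto\Tr(gf)$ is a perfect pairing between $\cH^n(V,W)$ and $\cH^{2-n}(W,V)$.
So the differentials on the two sides are adjoint up to sign, and $Z^1(X,Y)$ is the annihilator of $B^1(Y,X)$. Therefore
\begin{equation} \label{eq: duality}
\dim Z^1(X,Y)+\dim B^1(Y,X)=\dim\cH^1(V,W)=\dim\cH^1(W,V).
\end{equation}
In particular, $\dim\Ext^1(X,Y)=\dim\Ext^1(Y,X)$.

Put $\delta(V)=\frac12\dim\cH^1(V,V)$. The unit group $\cG_V$ of the algebra $\cH^0(V,V)$ is connected
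and acts on $\hL(V)$ by conjugation. The stabilizer of $X$ is the unit group of $Z^0(X,X)$. By \eqref{eq: duality},
\begin{equation} \label{eq: orbit}
\dim\cG_V\cdot X=\dim B^1(X,X)=\delta(V)-\tfrac12\dim\Ext^1(X,X).
\end{equation}

A \emph{family} of complexes is a morphism from a variety $T$ to some $\cH^1(V,V)$ with values in $\hL(V)$.
We call it irreducible if $T$ is. In a family of pairs, $\dim Z^1$ and $-\dim B^1$ are upper semicontinuous. Hence
\begin{equation} \label{eq: const}
\begin{gathered}
\text{if $\dim\Ext^1$ is constant in an irreducible family of pairs,}\\
\text{then so is $\dim Z^1$, and the spaces $Z^1$ form a vector bundle.}
\end{gathered}
\end{equation}

The next lemma is the usual Gaussian elimination, carried out with parameters.

\begin{lemma} \label{lem: minimal}
Let $X$ be a complex on $V$.
\begin{enumerate}
\item As a dg module, $X$ is the direct sum of a minimal complex $X_{\min}$ and a contractible complex $N$.
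Up to dg isomorphism, $X_{\min}$ depends only on the class of $X$ in $\cD$,
and $N$ depends only on the bigraded dimensions of $V$ and $H^*(X)$.
\item A complex on $V$ is isomorphic to $X$ in $\cD$ if and only if it lies in $\cG_V\cdot X$.
\item Let $(X_s)$ be a family with $X_{s_0}=X$. On a neighborhood of $s_0$ there is a family $(Y_s)$
such that $Y_s\simeq X_s$ and $Y_{s_0}$ is minimal.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $V=W\oplus dU\oplus U$, where $\Ker d=W\oplus dU$.
The block $P(U)\to P(dU)$ of $\partial$ is invertible modulo the nilpotent ideal $A_{>0}$, hence invertible.
The same holds for $\partial_s$ when $s$ is near $s_0$.
Then $N_s=P(U)\oplus\partial_sP(U)$ is a dg submodule of $X_s$, isomorphic to the mapping cone of the identity of $(dU,0)$,
and $P(V)=P(W)\oplus N_s$ as graded modules.
If $r$ is the projection onto $N_s$ and $c$ is a contracting homotopy of $N_s$,
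then $\partial_scr+cr\partial_s$ is a dg retraction onto $N_s$.
So $X_s$ is the direct sum of $N_s$ and $Y_s=X_s/N_s$.
The $Y_s$ form a family on $W$, and $Y_{s_0}$ is minimal because $\dim W=\dim H^*(X)$.
The bigraded dimension of $U$ is determined by those of $V$ and $W$.
Finally, a homotopy equivalence between minimal complexes is invertible modulo $A_{>0}$, hence invertible.
This gives (1) and (3), and (2) follows from (1).
\end{proof}

\subsection*{Irreducible components}
Let $\hComp$ be the set of sequences $\bC=(C^k)_{k\in\Z}$ in $\Comp$ with $C^k=0$ for almost all $k$.
We identify $\Comp$ with the sequences concentrated in degree $0$, and put $\bC[n]=(C^{k+n})_k$.
Let $\hL(V,\bC)$ be the set of $X\in\hL(V)$ such that $H^k(X)$ lies in $C^k$ for every $k$.

Choose a bigraded space $W$ with $C^k\subset\Lambda(W^k)$, and write $M(\bC)=\hL(W,\bC)$.
This set consists of minimal complexes. For $d=0$ the equations \eqref{eq: MC} do not involve $t$, so
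\[
M(\bC)=\prod_kC^k\times\prod_{i,k}\Lin(W_i^k,W_i^{k-1}).
\]
It is closed, irreducible and $\cG_W$-stable. In $\cH^1(W,W)$ the space of $d$'s and the space of $t$'s have the same dimension.
Hence \eqref{eq: Lusztig} gives $\dim M(\bC)=\delta(W)$.

\begin{proposition} \label{prop: components}
The set $\hL(V)$ is constructible, of pure dimension $\delta(V)$.
Its irreducible components are the closures of the nonempty sets $\hL(V,\bC)$, and these closures are distinct.
A $\cG_V$-stable constructible subset of a nonempty $\hL(V,\bC)$ is dense if and only if
the minimal models of its points are dense in $M(\bC)$.
\end{proposition}

\begin{proof}
Finitely many of the sets $\hL(V,\bC)$ are nonempty, and they cover $\hL(V)$.
By Lemma \ref{lem: minimal}, such a set is the image of
\[
\phi:\cG_V\times M(\bC)\to\cH^1(V,V),\qquad\phi(g,X)=g\cdot(X\oplus N),
\]
for a fixed contractible $N$. So it is constructible and irreducible.
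The fiber of $\phi$ through $(g,X)$ projects onto $\cG_W\cdot X$, and the fibers of this projection are cosets of the
stabilizer of $X\oplus N$. Since $X\oplus N\simeq X$, it follows from \eqref{eq: orbit} that every nonempty fiber of $\phi$ has dimension
$\dim\cG_V+\delta(W)-\delta(V)$. Consequently,
\[
\dim\phi(\cG_V\times Y)=\delta(V)-\codim Y
\]
for every nonempty $\cG_W$-stable constructible $Y\subset M(\bC)$.
This gives the dimension and the last assertion.
If $\bC'\ne\bC$, then $\hL(V,\bC)\cap\hL(V,\bC')$ corresponds to a proper closed subset of $M(\bC)$,
so the two closures differ.
\end{proof}

\begin{definition}
A complex is \emph{of type $\bC$} if its minimal model lies in the component $M(\bC)$ of $\hL(W)$ and in no other component.
\end{definition}

A complex has at most one type, which depends only on its class in $\cD$. If $X$ is of type $\bC$, then $X[1]$ is of type $\bC[1]$.
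The points of $M(\bC)$ of type $\bC$ form a nonempty open subset of $\hL(W)$.
Thus Lemma \ref{lem: minimal}(3) yields the following.

\begin{corollary} \label{cor: open}
In any family, the members of type $\bC$ form an open set.
In particular, an irreducible family cannot have members of two different types.
\end{corollary}

\section{Cones} \label{sec: cones}

Let $\bC_1,\bC_2\in\hComp$ and let $\ext^1(\bC_1,\bC_2)$ be the minimum of $\dim\Ext^1$ on $M(\bC_1)\times M(\bC_2)$.
We call $(X_1,X_2)$ a \emph{good pair} of type $(\bC_1,\bC_2)$ if $X_j$ is of type $\bC_j$ and
$\dim\Ext^1(X_1,X_2)=\ext^1(\bC_1,\bC_2)$.
The good pairs form a nonempty open subset of $M(\bC_1)\times M(\bC_2)$.
Let $E$ be the vector bundle over this subset with fibers $Z^1(X_1,X_2)$; see \eqref{eq: const}.
The cones $X_\xi$, $\xi\in E$, form an irreducible family.

\begin{theorem} \label{thm: main}
There is a unique element $\bC_1*\bC_2$ of $\hComp$ such that $X_\xi$ is of type $\bC_1*\bC_2$ for general $\xi\in E$.
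Moreover, if $E'\subset E$ is open and nonempty, then a general point of $M(\bC_1*\bC_2)$ is isomorphic in $\cD$ to $X_\xi$ for some $\xi\in E'$.
\end{theorem}

\begin{proof}
Let $M(\bC_j)\subset\hL(W^{(j)})$ and $V=W^{(1)}\oplus W^{(2)}$, so that $E\subset\hL(V)$.
We first show that the irreducible constructible set $\cG_V\cdot E$ has dimension at least $\delta(V)$.

Let $L=\cH^0(W^{(2)},W^{(1)})$. Conjugation by $\bigl(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\bigr)$, $u\in L$, defines
a morphism $f:L\times E\to\cH^1(V,V)$ with image in $\cG_V\cdot E$, namely
\[
f\Bigl(u,\begin{pmatrix}\partial_1&0\\ \xi&\partial_2\end{pmatrix}\Bigr)=
\begin{pmatrix}\partial_1+u\xi&u\partial_2-\partial_1u-u\xi u\\ \xi&\partial_2-\xi u\end{pmatrix}.
\]
Fix a good pair $(X_1,X_2)\in M(\bC_1)\times M(\bC_2)$ and consider the fiber of $f$ over $X_1\oplus X_2$.
The lower left block forces $\xi=0$. The diagonal blocks then determine $\partial_1$ and $\partial_2$,
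and the upper right block says that $u\in Z^0(X_2,X_1)$.
So this fiber has dimension $\dim L-\dim B^1(X_2,X_1)$. By the theorem on the dimension of fibers and \eqref{eq: duality},
\begin{align*}
\dim\cG_V\cdot E&\ge\dim E+\dim B^1(X_2,X_1)\\
&=\delta(W^{(1)})+\delta(W^{(2)})+\dim Z^1(X_1,X_2)+\dim B^1(X_2,X_1)\\
&=\delta(W^{(1)})+\delta(W^{(2)})+\dim\cH^1(W^{(1)},W^{(2)})=\delta(V).
\end{align*}

By Proposition \ref{prop: components}, $\cG_V\cdot E$ is dense in the closure of some $\hL(V,\bC)$.
The complexes of type $\bC$ form a nonempty, open, $\cG_V$-stable subset of this component of $\hL(V)$.
Hence the open set $E^\circ$ of $\xi\in E$ for which $X_\xi$ is of type $\bC$ is nonempty.
We put $\bC_1*\bC_2=\bC$; uniqueness follows from Corollary \ref{cor: open}.
Finally, $E'\cap E^\circ$ is dense in $E$, so $\cG_V\cdot(E'\cap E^\circ)$ is a dense constructible subset of $\hL(V,\bC)$.
Its minimal models form a constructible subset of $M(\bC)$, which is dense by Proposition \ref{prop: components}.
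\end{proof}

\begin{remark}
For $\bC_1,\bC_2\in\Comp$ we have $\hL(V)=\Lambda(V)$, and we recover \cite[Theorem 3.1]{AL} and the operation defined there.
The device of conjugating by the opposite unipotent group and examining the fiber over a split point is taken from that proof.
What makes it available for complexes is Proposition \ref{prop: components}, which accounts for the fact that a cone of minimal complexes
need not be minimal. Conceptually, the dimension count reflects the Lagrangian nature of the space of triangles
in a $2$-Calabi--Yau category (cf.\ \cite{BD}), but we do not use this.
\end{remark}

By Corollary \ref{cor: open}, a product can be read off from a single triangle.

\begin{corollary} \label{cor: recognize}
Let $X_2\to X\to X_1\to X_2[1]$ be a triangle in $\cD$. If $(X_1,X_2)$ is a good pair of type $(\bC_1,\bC_2)$
and $X$ is of type $\bC$, then $\bC=\bC_1*\bC_2$.
\end{corollary}

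Now let $C,C'\in\Comp$. For modules $x$ and $y$ we have $Z^1(x[1],y)=\Ext^1(x[1],y)=\Hom_\Pi(x,y)$.
The cone of $f:x\to y$ has cohomology $\Ker f$ in degree $-1$ and $\Coker f$ in degree $0$.
Applying Theorem \ref{thm: main} to $C[1]*C'$ we obtain the following.

\begin{corollary} \label{cor: kercoker}
Let $C,C'\in\Comp$. Consider the irreducible variety of triples $(x,y,f)$, where $(x,y)\in C\times C'$ minimizes
$\dim\Hom_\Pi(x,y)$ and $f\in\Hom_\Pi(x,y)$. There exist $D,D'\in\Comp$ such that
$(\Ker f,\Coker f)$ lies in $D\times D'$ for a general triple.
A general point of $D\times D'$ arises in this way, from a triple in any prescribed nonempty open set.
\end{corollary}

\begin{example}
The image of $f$, on the other hand, need not be generic. Let $Q=A_2$ and let $P_i$ be the projective cover of $S(i)$,
which is also injective. The modules $x=P_1\oplus S(2)$ and $y=P_2\oplus S(2)$ are rigid.
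A general $f:x\to y$ is the direct sum of a nonzero map $P_1\to P_2$ and an automorphism of $S(2)$.
Its kernel and cokernel are both $S(2)$. Its image $S(1)\oplus S(2)$ is the point where the two lines that make up the
nilpotent variety of graded dimension $(1,1)$ meet.
\end{example}

\section{Rigid complexes} \label{sec: rigid}

We call $\bR\in\hComp$ \emph{rigid} if $\Ext^1(X,X)=0$ for some $X\in M(\bR)$.
By \eqref{eq: orbit} this means that $M(\bR)$ contains an open orbit.

\begin{proposition} \label{prop: invertible}
The following conditions on $\bR\in\hComp$ are equivalent.
\begin{enumerate}
\item $\bR$ is rigid.
\item The map $\bC\mapsto\bR*\bC$ is a bijection of $\hComp$.
\item $\bR*\bC=0$ for some $\bC\in\hComp$.
\end{enumerate}
In this case the inverse bijection is $\bD\mapsto\bD*\bR[-1]$.
\end{proposition}

\begin{proof}
Suppose that $Z\in M(\bR)$ has an open orbit. Then for any $\bC$ and $\bD$, the pairs $(Z,Y)$ and $(X,Z[-1])$ are good
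for general $Y\in M(\bC)$ and $X\in M(\bD)$.
If $\bD=\bR*\bC$, then by Theorem \ref{thm: main} a general $X\in M(\bD)$ sits in a triangle
$Y\to X\to Z\to Y[1]$ with $Y$ of type $\bC$.
Applying Corollary \ref{cor: recognize} to the rotated triangle $Z[-1]\to Y\to X\to Z$ we get $\bC=\bD*\bR[-1]$.
Conversely, if $\bC=\bD*\bR[-1]$, then a general $Y\in M(\bC)$ sits in a triangle of the second kind with $X$ of type $\bD$,
and rotating back gives $\bD=\bR*\bC$. Thus (1) implies (2) and the last assertion.

Clearly (2) implies (3). If (3) holds, then $X_1\simeq X_2[1]$ for general $(X_1,X_2)\in M(\bR)\times M(\bC)$.
Fixing $X_2$ and using Lemma \ref{lem: minimal}(2), we find an open orbit in $M(\bR)$.
\end{proof}

Recall the crystal structure on $\Comp$ (see \cite{KS} and \cite[Remark 3.2]{AL}).
The numbers $\varepsilon_i(C)$ and $\varepsilon_i^*(C)$ are the multiplicities of $S(i)$ in the top and in the socle
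of a general point of $C$. We have $\tilde f_iC=S(i)*C$ and $\tilde f_i^*C=C*S(i)$, and $\tilde e_i^*\tilde f_i^*C=C$.

\begin{proposition} \label{prop: crystal}
Let $\bC\in\hComp$, $i\in I$ and $k\in\Z$. Then $S(i)[-k]*\bC$ is obtained from $\bC$ by replacing
\[
\begin{cases}
C^k\text{ by }\tilde f_iC^k&\text{if }\varepsilon_i(C^k)\ge\varepsilon_i^*(C^{k+1}),\\
C^{k+1}\text{ by }\tilde e_i^*C^{k+1}&\text{otherwise.}
\end{cases}
\]
\end{proposition}

\begin{proof}
Let $X\in M(\bC)$ be given by $(0,x,t)$ on $W$. To give $\xi\in Z^1(S(i)[-k],X)$ is to adjoin to $W$ a vector $e$
of bidegree $(i,k)$ and to prescribe the vectors $v=de$, $v_h=x_he$ (for $h'=i$) and $te$ in $W$.
The equations \eqref{eq: MC} become
\[
x_hv=0\quad(h'=i),\qquad tv+\sum_{h''=i}\epsilon(h)x_hv_{h^\circ}=0.
\]
So the vectors $v$ that occur form the kernel of the map induced by $t$ from the $S(i)$-part of the socle of $H^{k+1}(X)$
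to the $S(i)$-part of the top of $H^k(X)$. Since $t$ is unconstrained, this map has maximal rank for general $X$.

Take $\xi$ general. In the first case $v=0$, so $H^k(X_\xi)$ is an extension of $S(i)$ by $H^k(X)$.
In the second case $v\ne0$, so $H^{k+1}(X)$ is an extension of $H^{k+1}(X_\xi)$ by $S(i)$.
In both cases the remaining cohomology modules are unchanged.
By Theorem \ref{thm: main} we may choose $\xi$ so that the cohomology modules of $X$ and of $X_\xi$
are general points of the terms of $\bC$ and of $S(i)[-k]*\bC$. Now apply Corollary \ref{cor: recognize}.
\end{proof}

\begin{remark}
The rule of Proposition \ref{prop: crystal} is the definition of the operator $\widetilde F_{i,k}$ on the extended crystal
$\widehat B(\infty)$ of \cite{KP}. Thus $\hComp$ is a geometric model of $\widehat B(\infty)$, and
$\widetilde E_{i,k}$ is right multiplication by $S(i)[-k-1]$.
In \cite{KP} these operators are realized, in finite type, by heads of tensor products, with the dual functor in the role of $[-1]$.
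Inversion formulas like that of Proposition \ref{prop: invertible} are known for real simple modules \cite{KKKO}
and for reachable representations of quivers with potential \cite{Fei}.
\end{remark}

\section{Cancellation} \label{sec: cancel}

We return to $\Comp$. Recall that $C$ is pseudorigid if $\ext^1(C,C)=0$.

\begin{theorem} \label{thm: cancel}
Let $C\in\Comp$ be pseudorigid. Then the maps $D\mapsto C*D$ and $D\mapsto D*C$ are injective on $\Comp$.
\end{theorem}

For rigid $C$, the proof in \cite{AL} recovers $D$ from the kernels of the maps onto a fixed general $b\in C$.
This is not possible here, since a general point of $C*D$ need not map onto a fixed $b$; take $D=0$.
Instead, we compare different quotients of one module. The first lemma is the step that requires complexes.

\begin{lemma} \label{lem: twoquotients}
Let $C,D_0,D_1\in\Comp$. Suppose that a module $x$ fits into exact sequences
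\[
0\to y_\nu\to x\xrightarrow{p_\nu}b_\nu\to0,\qquad\nu=0,1,
\]
where $(b_\nu,y_\nu)$ is a good pair of type $(C,D_\nu)$. If $\Ext^1(b_0,b_1)=0$, then $D_0=D_1$.
\end{lemma}

\begin{proof}
Complete $(p_0,p_1)$ to a triangle $Y\to x\to b_0\oplus b_1\to Y[1]$ in $\cD$.
(The map need not be onto, so $Y$ need not be a module.)
The octahedral axiom gives triangles
\[
Y\to y_0\to b_1\to Y[1],\qquad Y\to y_1\to b_0\to Y[1].
\]
Thus $y_0\simeq X_{\eta_1}$ and $y_1\simeq X_{\eta_0}$ for some $\eta_\nu\in Z^1(b_\nu,Y)$.

Let $U$ be the set of $z\in C$ such that $\Ext^1(z,b_1)=0$ and $(z,y_0)$ is a good pair. It is open in $C$ and contains $b_0$.
For $z\in U$ the sequence
\[
0\to Z^1(z,Y)\to Z^1(z,X_{\eta_1})\to Z^1(z,b_1)\to0
\]
is exact, because the last term consists of coboundaries and coboundaries lift.
By \eqref{eq: const} the last two terms have constant dimension on $U$, and hence so does the first.
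Therefore the upper semicontinuous function $z\mapsto\dim Z^1(z,Y)$ on $C$ attains its minimum at $b_0$.
By symmetry it also attains it at $b_1$.
Over the locus where it is minimal, the spaces $Z^1(z,Y)$ form a vector bundle.
The corresponding irreducible family of cones contains $X_{\eta_1}$ and $X_{\eta_0}$, which are of types $D_0$ and $D_1$.
By Corollary \ref{cor: open}, $D_0=D_1$.
\end{proof}

For a module $w$, let $\Gr_{\bfd}(w)$ be the variety of submodules of $w$ of graded dimension $\bfd$.

\begin{lemma} \label{lem: Bezout}
For fixed $\bfd$, the number of irreducible components of $\Gr_{\bfd}(w)$ is bounded by a polynomial in $\dim w$.
\end{lemma}

\begin{proof}
A closed subset of $K^m$ defined by any number of polynomials of degree at most $r$ has at most $r^m$ irreducible components
(cf.\ \cite{Hei}). Indeed, by B\'ezout's theorem the sum of $r^{\dim Z}\deg Z$ over the components $Z$ does not increase
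when we impose one more equation.

Let $V$ have graded dimension $\bfd$, and put $m=\dim R(V)$ and $r=1+\dim V\dim w$.
For $y\in R(V)$, the homomorphisms $y\to w$ of representations of the double quiver form the kernel of a matrix
with fewer than $r$ columns, whose entries have degree at most $1$ in $y$.
For $0\le s<r$, the locus where this matrix has rank $s$ is open in a set defined by minors, so it has at most $r^m$ components.
Over each of them the pairs $(y,f)$ with $f:y\to w$ form a vector bundle.
The open subsets of these bundles where $f$ is injective map to $\Gr_{\bfd}(w)$, and their images cover it.
Hence $\Gr_{\bfd}(w)$ has at most $r^{m+1}$ components.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: cancel}]
Duality of modules reverses the order of a product and preserves pseudorigidity. So it suffices to treat $D\mapsto C*D$.

\emph{Step 1: reduction to the indecomposable case.}
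Write $C_1\oplus C_2$ for the closure of the set of modules isomorphic to $x_1\oplus x_2$ with $x_j\in C_j$.
By \cite[Corollaries 3.3 and 7.4]{AL}, if $\ext^1(C_1,C_2)=0$ then $C_1\oplus C_2$ is a component and
\begin{equation} \label{eq: assoc}
(C_1\oplus C_2)*D=C_1*(C_2*D)\qquad\text{for all }D\in\Comp.
\end{equation}
By \cite[Theorem 1.1]{CBS}, applied to the quotient of $\Pi$ by a high power of its augmentation ideal,
$C=C_1\oplus\dots\oplus C_l$ for components $C_j$ whose general points are indecomposable.
Since $\ext^1(C,C)=0$, we have $\ext^1(C_j,C_k)=0$ for all $j,k$.
By \eqref{eq: assoc}, multiplication by $C$ is the composition of the multiplications by the pseudorigid components $C_j$.

We may therefore assume that $C$ has a nonempty open subset $C^\circ$, closed under isomorphism,
whose points $b$ are indecomposable, are of type $C$, and satisfy $\Ext^1(z,b)=0$ for general $z\in C$.
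Suppose that
\[
C*D_0=C*D_1,\qquad D_0\ne D_1.
\]
Let $\bfc$ be the graded dimension of $C$, and $\bfd$ that of $D_0$ and $D_1$.
For every $n\ge2$ we will find a module $w$ of graded dimension $n\bfc+\bfd$ such that
$\Gr_{\bfd}(w)$ has at least $2^n$ components. This contradicts Lemma \ref{lem: Bezout}.

\emph{Step 2: frames.}
Let $V$ have graded dimension $n\bfc+\bfd$ and let $\nu\in\{0,1\}$.
A \emph{frame of sign $\nu$} in $w\in\Lambda(V)$ is a tuple of submodules $(N_1,\dots,N_n)$ such that,
with $b_j=w/N_j$ and $y=\bigcap_jN_j$,
\begin{enumerate}
\item[(a)] the map $w/y\to b_1\oplus\dots\oplus b_n$ is an isomorphism;
\item[(b)] each $b_j$ lies in $C^\circ$, and $\Ext^1(b_j,b_k)=0$ for $j\ne k$;
\item[(c)] each $(b_j,y)$ is a good pair of type $(C,D_\nu)$.
\end{enumerate}
These conditions are open. Let $\cZ_\nu$ be the variety of pairs consisting of $w\in\Lambda(V)$ and a frame of sign $\nu$ in $w$.
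Conditions (b) and (c) define a nonempty open subset of $C^n\times D_\nu$. Let $E_\nu$ be the vector bundle over it
whose fiber consists of the tuples $(\xi_j)\in\bigoplus_jZ^1(b_j,y)$.
Then $\cZ_\nu$ is the image of $G_V\times E_\nu$, so it is irreducible.
By Theorem \ref{thm: main}, the closure of its image in $\Lambda(V)$ contains, and hence equals, the component
\[
B=C^{\oplus n}*D_\nu=C^{\oplus(n-1)}*(C*D_\nu).
\]
Here we used \eqref{eq: assoc}. Note that $B$ does not depend on $\nu$.

\emph{Step 3: switching.}
Say that a frame can be \emph{switched at $k$} if replacing $N_k$ by a suitable submodule gives a frame of the other sign.
This is a constructible, $G_V$-stable condition on $\cZ_\nu$. We claim that it holds on a dense set.

At a point of $E_\nu$, the submodule $x=\bigcap_{j\ne k}N_j$ is the extension of $b_k$ by $y$ defined by $\xi_k$.
Choose $(y,b_k,\xi_k)$ general. Then $x$ is a general point of $C*D_\nu=C*D_{1-\nu}$.
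By Theorem \ref{thm: main} there is an exact sequence
\[
0\to y'\to x\xrightarrow{p}b'\to0
\]
with $b'\in C^\circ$ and $(b',y')$ a good pair of type $(C,D_{1-\nu})$. Fix such a sequence.
For a general choice of the remaining data $(b_j,\xi_j)$, $j\ne k$, we have $\Ext^1(b_j,b')=0$ and the pairs $(b_j,y')$ are good.
Since $w/x\simeq\bigoplus_{j\ne k}b_j$, the map $p$ extends to $w$.
The resulting map $w\to b'\oplus\bigoplus_{j\ne k}b_j$ is onto, with kernel $y'$.
So replacing $N_k$ by the kernel of $w\to b'$ gives a frame of sign $1-\nu$. This proves the claim.

Hence $\cZ_\nu$ has a dense open subset $\cZ_\nu^\circ$ on which the frame can be switched at every $k$.
Each component of a fiber of $\cZ_\nu\to B$ has dimension at least $\dim\cZ_\nu-\dim B$,
while a general fiber of $\cZ_\nu\setminus\cZ_\nu^\circ\to B$ is empty or has smaller dimension.
We can therefore fix $w\in B$ such that, for both signs, the fiber $\cZ_\nu(w)$ is nonempty and each of its components meets $\cZ_\nu^\circ$.

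\emph{Step 4: exponentially many tuples.}
Let $\cQ=\Gr_{(n-1)\bfc+\bfd}(w)$. The sets $\cZ_0(w)$ and $\cZ_1(w)$ are open in $\cQ^n$, and they are disjoint because $D_0\ne D_1$.
Call a tuple $\bF=(F_1,\dots,F_n)$ of irreducible components of $\cQ$ \emph{admissible of sign $\nu$} if
$F_1\times\dots\times F_n$ meets $\cZ_\nu(w)$. By irreducibility, the sign of an admissible tuple is unique.
For components $F,F'$ of $\cQ$, write $F\perp F'$ if $\Ext^1(w/N,w/N')=0$ for some, hence for general, $(N,N')\in F\times F'$.
This relation is symmetric, and in an admissible tuple $F_j\perp F_k$ whenever $j\ne k$.

Let $\bF$ be admissible of sign $\nu$ and let $1\le k\le n$.
The intersection of $\prod_jF_j$ with $\cZ_\nu(w)$ is a component of $\cZ_\nu(w)$, so it contains a frame that can be switched at $k$.
Hence replacing $F_k$ by a suitable component $F'$ gives an admissible tuple of the other sign. We claim that
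\begin{equation} \label{eq: conflict}
F'\ne F_k\qquad\text{and}\qquad F'\not\perp F_k.
\end{equation}
The first assertion follows from the uniqueness of the sign. Suppose that $F'\perp F_k$.
Then a general point $(N_1,\dots,N_n,N')$ of $\prod_jF_j\times F'$ gives two frames of opposite signs that differ only in position $k$,
and $\Ext^1(w/N_k,w/N')=0$. Lemma \ref{lem: twoquotients}, applied to $x=\bigcap_{j\ne k}N_j$ and its quotients $w/N_k$ and $w/N'$,
gives $D_0=D_1$. This proves \eqref{eq: conflict}.

Fix an admissible $\bF$. For $J\subset\{1,\dots,n\}$, make such a replacement once at each position in $J$, in increasing order.
The result is an admissible tuple $\bF^J=(F_1^J,\dots,F_n^J)$.
If $k\notin J$, then $F_k=F_k^J$. If $k\in J$, then $F_k$ is not an entry of $\bF^J$.
Indeed, by \eqref{eq: conflict} we have $F_k\ne F_k^J$ and $F_k\not\perp F_k^J$, whereas $F_j^J\perp F_k^J$ for $j\ne k$.
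Thus no two of the $2^n$ tuples $\bF^J$ are permutations of each other.

\emph{Step 5: components of $\Gr_{\bfd}(w)$.}
For a component $F$ of $\cQ$, let $F^\circ$ be the set of its points that lie on no other component. It is open in $\cQ$.
For admissible $\bF$ consider the nonempty set
\[
O(\bF)=\Bigl\{\bigcap_jN_j\Bigm|(N_1,\dots,N_n)\in F_1^\circ\times\dots\times F_n^\circ\text{ is a frame}\Bigr\}\subset\Gr_{\bfd}(w).
\]

We show that $O(\bF)$ is open. Give the Grassmannians their natural scheme structures.
The scheme of pairs $(y,N)\in\Gr_{\bfd}(w)\times\cQ$ with $y\subset N$ is smooth over $\Gr_{\bfd}(w)$ wherever $\Ext^1(N/y,w/N)=0$.
This is the standard lifting argument. Given a small extension of Artin local rings and a lift of $y$, lift $N/y$ to a graded direct summand
of the lift of $w/y$. Its failure to be a submodule is an element of $Z^1(N/y,w/N)$, taken at the closed point,
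and changing the summand changes this element by an arbitrary coboundary.
For a frame, $\Ext^1(N_k/y,w/N_k)=\bigoplus_{j\ne k}\Ext^1(b_j,b_k)=0$.
Taking the $n$-fold fiber product, we see that the scheme of tuples $(y,N_1,\dots,N_n)$ with $y\subset N_j$ for all $j$
is smooth over $\Gr_{\bfd}(w)$ on the open set where $(N_j)$ is a frame in $\prod_jF_j^\circ$.
On this set $y=\bigcap_jN_j$ for dimension reasons, so its image is $O(\bF)$. Smooth morphisms are open, and so $O(\bF)$ is open.

Suppose that $y\in O(\bF)\cap O(\bF')$, with corresponding frames $(N_j)$ and $(N_j')$. Then
\[
\bigoplus_jw/N_j\simeq w/y\simeq\bigoplus_jw/N_j'.
\]
All the summands are indecomposable, so after reordering $\bF'$ we have $w/N_j\simeq w/N_j'$ for all $j$.
The kernels of the surjections from $w$ onto $w/N_j$ form an irreducible subset of $\cQ$, being the image of an open subset of a vector space.
This subset contains $N_j\in F_j^\circ$ and $N_j'\in(F_j')^\circ$, which forces $F_j=F_j'$.

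By Step 4, the sets $O(\bF^J)$ are therefore $2^n$ pairwise disjoint nonempty open subsets of $\Gr_{\bfd}(w)$.
So $\Gr_{\bfd}(w)$ has at least $2^n$ irreducible components, as required.
\end{proof}

\begin{remark}
Lemmas \ref{lem: twoquotients} and \ref{lem: Bezout} make no assumption on $C$.
Pseudorigidity is what allows the $n$ quotients in a frame to be switched independently of each other.
We do not know whether Theorem \ref{thm: cancel} holds without it.
\end{remark}

\end{document}
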